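\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}
\newtheorem{Cor}[THM]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\QV}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp conditions for angular convergence]{Sharp conditions for the angular convergence of martingales arising from minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
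We determine how much negative curvature forces every rank-$n$ martingale on a Cartan-Hadamard manifold, and in particular Brownian motion on every proper minimal submanifold, to have a limiting angle. For a radially symmetric metric $dr^2+G^2d\theta^2$, the necessary and sufficient condition is $\int^\infty G^{-1}dr<\infty$ if $n\geq3$, and $\int^\infty G^{-1}\sqrt{\log G}\,dr<\infty$ if $n=2$. No lower curvature bound is needed. Without symmetry, we prove convergence for all $n\geq 2$ when the radial curvatures satisfy $-a^2\leq K\leq -c/r^2$ with $c>3/4$, and we construct a counterexample for every $c<3/4$. These results improve a theorem of Neel, which requires symmetry, $n\geq 3$, and the same two-sided bound with $c>2$. We apply them to bounded harmonic functions on minimal submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

A rank-$n$ martingale on a Riemannian manifold moves, at each instant, like a Brownian motion in some $n$-dimensional subspace of the tangent space. Neel \cite{Neel} studied these processes as a common framework for Brownian motion on minimal submanifolds and for diffusions coming from mean curvature flow and from sub-Riemannian geometry. We ask when they have a limiting direction.

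Let $M$ be a Cartan-Hadamard manifold of dimension $m$, with polar coordinates $(r,\theta)$ around a point $p$. We write $K_{\rm rad}$ for the sectional curvature of an arbitrary plane containing $\partial_r$. Theorem 12 of \cite{Neel} says that if $M$ is radially symmetric, $3\leq n<m$, and
\[
-a^2\leq K_{\rm rad}\leq-\frac{2+\eps}{r^2}\quad\text{for large $r$,}
\]
then the angular part of every rank-$n$ martingale converges to a limit which is not deterministic. As a consequence, every properly immersed $n$-dimensional minimal submanifold carries a non-constant bounded harmonic function. Neel suggests that convergence should hold more generally. We show that one can drop either the lower curvature bound or the symmetry, that $n=2$ can be allowed, and that in both cases the upper bound can be weakened to an optimal one.

Our first result, Theorem \ref{THM:Test}, settles the symmetric case. If the metric is $dr^2+G^2(r)d\theta^2$, then all rank-$n$ martingales have limiting angles if and only if
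\[
\int^\infty\frac{dr}{G}<\infty\quad(n\geq3),\qquad\qquad
\int^\infty\frac{\sqrt{\log G}}{G}\,dr<\infty\quad(n=2),
\]
and then all the conclusions of Neel's theorem hold. For minimal submanifolds this has the following consequence.

\begin{Cor}\label{Cor:Sym}
Let $M$ be a Cartan-Hadamard manifold of dimension $m$, radially symmetric around $p$, and let $2\leq n<m$. Put $c_2=3/2$ and $c_n=1$ for $n\geq3$, and suppose that for some $\eps>0$,
\[
K_{\rm rad}\leq-\frac{c_n+\eps}{r^2\log r}\quad\text{for large $r$.}
\]
Then every properly immersed $n$-dimensional minimal submanifold of $M$ carries a non-constant bounded harmonic function.
\end{Cor}

Our second result, Theorem \ref{THM:General}, gives angular convergence without symmetry, and with $2$ replaced by $3/4$. For a submanifold $N$, let $\partial_\infty N\subset\mS^{m-1}$ be the set of limits of $\theta(x_i)$ along sequences in $N$ with $r(x_i)\to\infty$.

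\begin{Cor}\label{Cor:General}
Let $M$ be any Cartan-Hadamard manifold such that, for some $a,\eps>0$,
\begin{equation}\label{Eqn:34}
-a^2\leq K_{\rm rad}\leq-\frac{\frac34+\eps}{r^2}\quad\text{for large $r$.}
\end{equation}
Let $N$ be a properly immersed minimal submanifold of dimension $2\leq n<m$. Then every continuous function on $\partial_\infty N$ has a unique continuous extension to $N\cup\partial_\infty N$ which is harmonic on $N$. In particular, $N$ carries a non-constant bounded harmonic function if $\partial_\infty N$ has more than one point.
\end{Cor}

Our third result, Theorem \ref{THM:Sharp}, shows that $3/4$ is the critical constant for angular convergence. For every $c<3/4$ and $n\geq2$, there is a Cartan-Hadamard manifold with \emph{all} sectional curvatures between $-a^2$ and $-c/r^2$ (for large $r$) that carries a rank-$n$ martingale whose angle diverges with positive probability.

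We briefly compare this with earlier work. For Brownian motion on an $n$-dimensional radially symmetric manifold, March \cite{March} found an integral test whose critical constants, on the scale of Corollary \ref{Cor:Sym}, are $1$ for $n=2$ and $1/2$ for $n\geq3$. Each of ours is larger by $1/2$, because the angular part of a rank-$n$ martingale can have a drift. Without symmetry, convergence under negative pinching follows from the theory of martingales of bounded dilation; see Kendall \cite{Kendall}, and see \cite{Darling,GoldbergMueller,Le} for related results. When the curvature is bounded below and the upper bound is $-c/r^2$, the condition $c>2$ also appears in Hsu's theorem on Brownian motion \cite{Hsu} and in the construction of convex barriers at infinity by Casteras, Holopainen and Ripoll \cite{CHR}. Our proof uses no barriers. It follows the distances from the martingale to many fixed points at once, and the lower curvature bound serves only to count these points.

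Warped products in the sense of Bishop and O'Neill \cite{BishopONeill} were used by Ancona \cite{Ancona} and Borb\'ely \cite{Borbely} to push a diffusion sideways (see also \cite{ATU}). We borrow this idea. Their examples have unbounded curvature, and most of our work in Section \ref{Sect:Sharp} goes into keeping the curvature bounded.

Some questions are left open. Our sharpness statements concern rank-$n$ martingales, and we do not know whether the examples can be realized by minimal submanifolds. The dimension in Theorem \ref{THM:Sharp} depends on $c$, and the endpoint $c=3/4$ is not decided. Finally, without symmetry we do not assert that the limiting angle is random.

\section{Definitions and preliminaries}

Let $2\leq n<m$. As in \cite{Neel}, a \emph{rank-$n$ martingale} is a continuous process on $M$, defined up to its explosion time $\zeta$, which satisfies an Ito equation $dX_t=\sum_{i=1}^nv_{i,t}\,dW^i_t$ with $(v_{1,t},\ldots,v_{n,t})$ continuous, adapted and orthonormal. That is, for smooth $F$,
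\begin{equation}\label{Eqn:Ito}
dF(X_t)=\sum_{i=1}^n\ip{\nabla F}{v_{i,t}}dW^i_t+\sL F\,dt,\qquad \sL F=\frac12\sum_{i=1}^n\Hess F(v_{i,t},v_{i,t}).
\end{equation}
We take $X_0$ to be deterministic and write $X_t=(r_t,\theta_t)$, viewing $\theta_t$ as a unit vector in $\bR^m$. Let $\sigma_R$ be the hitting time of $\{r=R\}$. By Lemma 4 of \cite{Neel}, almost surely $\sigma_R<\zeta$ for all $R>r_0$, and $r_t>0$ for all $t>0$. Brownian motion on a properly immersed $n$-dimensional minimal submanifold is a rank-$n$ martingale \cite[Section 4.1]{Neel}. Submanifolds are assumed connected and without boundary.

We say that $M$ has \emph{uniform angular convergence in rank $n$} if
\begin{enumerate}
\item for every rank-$n$ martingale, almost surely $r_t\to\infty$ and $\theta_t$ has a limit $\theta_\zeta$ as $t\to\zeta$, and
\item for every $\delta>0$ there is $R$ such that $\Prob(\sup_t|\theta_t-\theta_0|>\delta)<\delta$ for every rank-$n$ martingale with $r_0\geq R$.
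\end{enumerate}
To prove this property, it suffices to prove (2) and to show that the event in (1) has probability tending to $1$, uniformly, as $r_0\to\infty$. Indeed, one can then restart a given martingale at $\sigma_R$ and let $R\to\infty$. (All our estimates hold conditionally on the past at a stopping time, with the same proofs.)

Throughout, $C$ denotes a positive constant whose value may change from line to line.

\section{The radially symmetric case}

\subsection{The radial and angular processes}

Let the metric be $dr^2+G^2(r)d\theta^2$. Since $M$ is Cartan-Hadamard, $G'$ is non-decreasing and $G'\geq1$. We have $\Hess r=GG'd\theta^2$, and for a function $u$ of $\theta$ alone,
\[
\Hess u=\Hess_{\mS^{m-1}}u-\frac{G'}{G}(dr\otimes du+du\otimes dr).
\]
Let $\vphi=\vphi_t\in[0,\pi/2]$ be the angle between $\partial_r$ and the span of the $v_{i,t}$, and set
\begin{equation}\label{Eqn:QD}
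Q_t=\int_0^t\frac{ds}{G^2(r_s)},\qquad D_t=\int_0^t\sin\vphi_s\cos\vphi_s\,\frac{G'}{G^2}(r_s)\,ds .
\end{equation}
By \eqref{Eqn:Ito}, the $\bR^m$-valued process $\theta_t$ has quadratic variation at most $nQ_t$, and its drift has total variation at most $D_t+nQ_t/2$. As in \cite{Neel}, we compare such integrals with the drift of a function of $r_t$. The gain comes from the choice of that function. For large $r$, let
\[
w=\begin{cases}1&\text{if $n\geq3$,}\\ \sqrt{\log G}&\text{if $n=2$,}\end{cases}
\qquad\qquad F(r)=\int^r\frac{w}{G}\,ds .
\]
Since $2\sL F=F''\cos^2\vphi+(n-\cos^2\vphi)F'G'/G$, we find that
\begin{equation}\label{Eqn:LF}
\sL F=\frac{G'}{G^2}\times\begin{cases}\dfrac n2-\cos^2\vphi&\text{if $n\geq3$,}\\[2mm] \dfrac{\cos^2\vphi}{4w}+w\sin^2\vphi&\text{if $n=2$.}\end{cases}
\end{equation}

\subsection{The integral test}

\begin{THM}\label{THM:Test}
Let $M$ be a radially symmetric Cartan-Hadamard manifold of dimension $m$, and let $2\leq n<m$.
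\begin{enumerate}
\item If $\int^\infty (w/G)\,dr<\infty$, then $M$ has uniform angular convergence in rank $n$, and for every rank-$n$ martingale the law of $\theta_\zeta$ is not a point mass.
\item If $\int^\infty (w/G)\,dr=\infty$, then there is a rank-$n$ martingale for which $\theta_t$ almost surely has no limit.
\end{enumerate}
\end{THM}

\begin{proof}[Proof of (1)]
We first check that $w\leq G'$ for large $r$. Only $n=2$ needs an argument. If $r'<r$ is such that $G(r')=G(r)/e$, then
\[
\int_{r'}^r\frac wG\,ds\geq\frac{w(r)-1}{G'(r)}\int_{r'}^r\frac{G'}{G}\,ds=\frac{w(r)-1}{G'(r)},
\]
and the left side tends to $0$. So we can fix $R_0$ such that $1\leq w\leq G'$ on $[R_0,\infty)$. There, \eqref{Eqn:LF} and the arithmetic-geometric mean inequality give
\[
\sL F\geq\sin\vphi\cos\vphi\,\frac{G'}{G^2}\qquad\text{and}\qquad \sL F\geq\frac{G'}{4wG^2}\geq\frac1{4G^2}.
\]
Let $f=F(\infty)-F$ and $r_0>R_0$. Then $f(r_t)$, stopped at $\sigma_{R_0}$, is a bounded positive supermartingale, and
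\[
\Prob(\sigma_{R_0}<\zeta)\leq\frac{f(r_0)}{f(R_0)},\qquad \E\left[(Q+D)_{\sigma_{R_0}\wedge\zeta}\right]\leq5f(r_0).
\]
On the event that $R_0$ is never hit, $f(r_t)$ converges, so that $r_t\to\infty$, and both the martingale part and the drift of $\theta_t$ converge. Since $f(r_0)\to0$ as $r_0\to\infty$, the inequalities of Doob and Markov give uniform angular convergence.

For the last assertion we use half-spaces, as in Lemma 11 of \cite{Neel}. Suppose that $\theta_\zeta=\xi$ almost surely. Take $a\in\bR^m$ with $\ip a\xi<0$, and let $H=\{\ip{a}{r\theta}\leq0\}\subset M$. Given $\delta\in(0,1)$, uniform convergence applied at time $\sigma_R$ shows that $|\theta_{\sigma_R}-\xi|\leq\delta$ almost surely if $R$ is large. Hence $X_{\sigma_R}\in H$ almost surely for large $R$. The boundary of $H$ is totally geodesic, so $\dist(\cdot,H)^3$ is convex and $C^2$. Thus $\dist(X_{t\wedge\sigma_R},H)^3$ is a bounded non-negative submartingale with terminal value $0$, and $X_t$ never leaves $H$. Using countably many $a$, we conclude that $X_t$ stays on the ray in the direction $\xi$. This is impossible, because the quadratic variation of $\theta_t$ grows at rate $(n-\cos^2\vphi)/G^2>0$.
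\end{proof}

\begin{proof}[Proof of (2)]
Let $\vphi$ be a smooth function of $r$ which vanishes for small $r$ and satisfies $\sin\vphi=1/(2w)$ for large $r$. Define $r_t$, with $r_0>0$, and an orthonormal frame $(\theta,e_1,\ldots,e_n)$ in $\bR^m$ by
\begin{gather*}
dr=\cos\vphi\,dW^1+\frac{n-\cos^2\vphi}{2}\frac{G'}{G}\,dt,\qquad
d\theta=\sum_{i=1}^ne_i\circ dZ^i,\qquad de_i=-\theta\circ dZ^i,\\
dZ^1=\frac{\sin\vphi}{G}\,dW^1-\sin\vphi\cos\vphi\,\frac{G'}{G^2}\,dt,\qquad dZ^i=\frac{dW^i}{G}\quad(2\leq i\leq n),
\end{gather*}
where $\circ$ denotes the Stratonovich differential. Near $0$, $r_t$ is the radial part of an $n$-dimensional Brownian motion, so it stays positive. By the Hessian formulas above, $(r_t,\theta_t)$ is a rank-$n$ martingale, with $v_1=\cos\vphi\,\partial_r+\sin\vphi\,e_1/G$ and $v_i=e_i/G$ for $i\geq 2$.

Extend $F$ to a smooth non-negative function vanishing near $0$. By \eqref{Eqn:LF} and the choice of $\vphi$, we have $|\sL F|\,dt\leq C\,d(Q+D)$. On the event $(Q+D)_\zeta<\infty$, the martingale part of $F(r_t)$ is therefore bounded below, so it converges, and $F(r_t)$ is bounded. But $r_t$ is unbounded and $F(\infty)=\infty$. Hence $(Q+D)_\zeta=\infty$ almost surely.

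Fix a small $\eps>0$, and let $\tau_k$ be the time at which $Q+D=k\eps$. Write $\Delta$ for increments over $[\tau_k,\tau_{k+1}]$, and $\|\cdot\|$ for the $L^2$ norm conditional on the past at $\tau_k$. Put $\lambda=\|\sqrt{\Delta Q}\|+\|\Delta D\|$, so that $\lambda\geq\eps$. Since $\|\Delta Z^2\|=\|\sqrt{\Delta Q}\|$ and $\|\Delta Z^1\|\geq\|\Delta D\|-\|\sqrt{\Delta Q}\|$, we have $\|\Delta Z\|\geq\lambda/3$. By Doob's inequality, the maximal displacement of the frame during $[\tau_k,\tau_{k+1}]$ has norm at most $C\lambda$. Writing the equation for $\theta$ in Ito form, and using $\Delta Q,\Delta D\leq\eps$, we obtain
\[
\Big\|\Delta\theta-\sum_ie_i(\tau_k)\Delta Z^i\Big\|\leq C\sqrt\eps\,\lambda .
\]
So $\|\Delta\theta\|\geq\eps/4$ if $\eps$ is small. As $|\Delta\theta|\leq2$, the conditional probability that $|\Delta\theta|\geq\eps/8$ is bounded below independently of $k$. By the conditional Borel-Cantelli lemma, this occurs for infinitely many $k$, almost surely.
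\end{proof}

Under the curvature bound of Corollary \ref{Cor:Sym}, Sturm comparison gives $G\geq C^{-1}r(\log r)^{c_n+\eps/2}$ for large $r$, so part (1) applies. If instead $G=r(\log r)^{c_n}$ for large $r$, then $K_{\rm rad}=-G''/G\leq-c_n/(r^2\log r)$ and part (2) applies. Thus angular convergence can fail when $\eps=0$.

\section{Angular convergence without symmetry}

The lower curvature bound will enter only through the volume growth, so we state the theorem in that form.

\begin{THM}\label{THM:General}
Let $M$ be a Cartan-Hadamard manifold of dimension $m$. Suppose that, for large $r$,
\[
K_{\rm rad}\leq-\frac{\alpha(\alpha-1)}{r^2}\qquad\text{and}\qquad\log\Vol B(p,r)\leq Cr^\gamma,
\]
where $\alpha>1$ and $0<\gamma<(\alpha-1)(2\alpha-1)$. Then $M$ has uniform angular convergence in every rank $2\leq n<m$. In particular, this holds under \eqref{Eqn:34}.
\end{THM}

For the last sentence, note that \eqref{Eqn:34} allows us to take $\alpha>3/2$ and, by comparison, $\gamma=1$.

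For large $r$, the comparison Jacobi field is a combination of $r^\alpha$ and $r^{1-\alpha}$, with a positive coefficient on $r^\alpha$. After decreasing $\alpha$ slightly, the Hessian and Rauch comparison theorems therefore give $R_0$ such that
\begin{equation}\label{Eqn:Comp}
\Hess r\geq\frac\alpha r(g-dr^2)\quad\text{and}\quad|d\theta|\leq Cr^{-\alpha}\qquad\text{for $r\geq R_0$.}
\end{equation}
For $y\in M$, let $b_y=\dist(y,\cdot)-r$.

\begin{Lemma}\label{Lem:Geo}
Suppose that $r(y)=\rho\geq2R_0$ and $r(x)>\rho$. Then
\begin{enumerate}
\item $|\nabla b_y(x)|^2\leq2(\rho/r(x))^{2\alpha}$, and
\item if $b_y(x)\leq0$, then $|\theta(x)-\theta(y)|\leq C\rho^{1-\alpha}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the unit speed geodesic from $y$ to $x$, and let $\psi$ be the angle it makes with $\partial_r$. After its last visit to $\{r=\rho\}$, we have $r'=\cos\psi\geq0$ and $(\cos\psi)'\geq(\alpha/r)\sin^2\psi$. So $r^{2\alpha}\sin^2\psi$ is non-increasing there. At $x$ we have $|\nabla b_y|^2=2-2\cos\psi\leq2\sin^2\psi$, which proves (1).

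If $\dist(x,y)\leq r(x)$, the triangle inequality shows that the point of the geodesic at distance $s$ from $y$ has $r\geq s$ and $r\geq\rho-s$. By \eqref{Eqn:Comp},
\[
|\theta(x)-\theta(y)|\leq C\int_0^\infty\max(s,\rho/2)^{-\alpha}\,ds\leq C\rho^{1-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:General}]
The assumption on $\gamma$ lets us choose $\beta$ slightly larger than $1/\alpha$, and then a small $\eta>0$, such that
\begin{equation}\label{Eqn:Exponents}
\alpha\beta>1+\eta\qquad\text{and}\qquad(1-\eta-\beta)(2\alpha-1)>\gamma\beta .
\end{equation}
Let $r_0=R$ be large, and put $\rho=R^\beta$ and $\sigma=\sigma_{2R}\wedge\sigma_{R^{1-\eta}}$. We estimate the oscillation of $\theta_t$ on $[0,\sigma]$.

Let $A_t=\int_0^t\sL r\,ds$ be the drift of $r_t$. By \eqref{Eqn:Comp} and $n\geq2$, we have $dA_t\geq\alpha\,dt/(2r_t)$ up to time $\sigma$. This makes $r_t^{1-\alpha}$ a supermartingale, so that
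\[
\Prob(\sigma\neq\sigma_{2R})\leq R^{-\eta(\alpha-1)}.
\]
Let $\tau_i=\sigma\wedge\inf\{t:A_t\geq i\rho/3\}$ for $0\leq i\leq I$, where $I=\lceil3R^{1+\eta}/\rho\rceil$. Since $\E A_\sigma\leq R$, we have $\Prob(\tau_I<\sigma)\leq R^{-\eta}$.

Let $Y$ be a maximal $1$-separated subset of $\{r=\rho\}$. Balls of radius $1/2$ in $M$ have at least Euclidean volume, so $\#Y\leq\exp(C\rho^\gamma)$. For $y\in Y$, Lemma \ref{Lem:Geo} bounds the quadratic variation of $b_y(X_t)$ over $[\tau_i,\tau_{i+1}]$ by
\[
\int_{\tau_i}^{\tau_{i+1}}2\Big(\frac{\rho}{r_t}\Big)^{2\alpha}\,2r_t\,dA_t\leq2\rho^2\Big(\frac{\rho}{R^{1-\eta}}\Big)^{2\alpha-1}.
\]
Consider the event that, for some $i<I$ and some $y\in Y$, the martingale part of $b_y(X_t)$ falls $\rho/3$ below its value at $\tau_i$ during $[\tau_i,\tau_{i+1}]$. By the exponential martingale inequality, its probability is at most
\[
I\exp\Big(CR^{\gamma\beta}-\tfrac1{36}R^{(1-\eta-\beta)(2\alpha-1)}\Big),
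\]
which is less than $R^{-\eta}$ for large $R$, by \eqref{Eqn:Exponents}.

Suppose that this event does not occur. Because $\dist(y,\cdot)$ is convex, the drift of $b_y(X_t)$ is at least $-dA_t$. Hence
\[
b_y(X_{\tau_i})\leq b_y(X_t)+2\rho/3\qquad\text{for all $y\in Y$ and $t\in[\tau_i,\tau_{i+1}]$.}
\]
As this holds for all $y$ simultaneously, we may choose $y$ according to the later position $X_t$. Take $y$ within distance $1$ of $(\rho,\theta_t)$. Then $b_y(X_t)\leq1-\rho$, and so $b_y(X_{\tau_i})\leq0$. By Lemma \ref{Lem:Geo}, both $\theta_t$ and $\theta_{\tau_i}$ lie within $C\rho^{1-\alpha}$ of $\theta(y)$.

Summing over $i$, we have found $\eta'>0$ such that, with probability at least $1-CR^{-\eta'}$,
\[
r_t\geq R^{1-\eta}\quad\text{and}\quad|\theta_t-\theta_0|\leq CR^{1+\eta-\alpha\beta}\leq CR^{-\eta'}\qquad\text{for all $t\leq\sigma_{2R}$.}
\]
Now apply this at each of the times $\sigma_{2^kr_0}$, $k\geq0$, and sum the geometric series. With probability at least $1-Cr_0^{-\eta'}$, we see that $r_t\to\infty$, that $\theta_t$ converges, and that $\sup_t|\theta_t-\theta_0|\leq Cr_0^{-\eta'}$.
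\end{proof}

\section{Sharpness of the constant $3/4$}\label{Sect:Sharp}

\begin{THM}\label{THM:Sharp}
Let $0<c<3/4$ and $n\geq2$. There are a Cartan-Hadamard manifold $M$ of bounded sectional curvature, a point $p\in M$, and a rank-$n$ martingale on $M$ with the following properties. Outside a compact set, all sectional curvatures are at most $-c/\dist(p,\cdot)^2$. With probability at least $1/2$, the angular part of the martingale around $p$ has no limit.
\end{THM}

The idea is to start from a surface and make it branch along many convex curves, with one sheet on the inner side of each curve and many sheets on the outer side. A martingale which returns to a curve from the outside can leave along another outer sheet, so its projection to the surface is reflected. A sequence of almost radial curves then acts as a ratchet. At distance $R$ from the pole, there is room for nearly $R$ curves with bounded overlap. If the circle of radius $R$ has length of order $R^\alpha$, the gaps between the curves have width about $R^{\alpha-1}$, and crossing them all takes time about $R^{2\alpha-1}$. When $\alpha<3/2$, this is less than the time $R^2$ that the radius needs to double. We first arrange the curves, then build a smooth manifold which imitates the branched surface, and finally construct the martingale.

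\subsection{The surface and the curves}

Fix $\alpha\in(1,3/2)$ and $c'$ with $c<c'<\alpha(\alpha-1)$, and put $\eps=(3-2\alpha)/3\in(0,1/3)$. Let $B$ be the plane with a smooth, negatively curved metric $g_B=dr^2+G^2(r)d\theta^2$ such that $G=r^\alpha$ for large $r$. For the rest of this section, $(r,\theta)$ denotes polar coordinates on $B$, with $\theta$ an angle. Let $f=(1+r^2)^{\alpha/2}$. If $r_1$ is large, then $\kappa=c'/(r_1^2+r^2)$ is less than $1/4$ and satisfies
\begin{equation}\label{Eqn:Base}
K_B\leq-\kappa,\qquad\Hess f\geq\kappa f g_B,\qquad1+|\nabla f|^2\geq\kappa f^2 .
\end{equation}
To a large integer $R$, called a \emph{scale}, we attach the parameters
\[
\rho=(2R)^{1/\alpha},\quad T=5\log R,\quad L=R^2,\quad\delta=R^{-3},\quad\ell=R^{2\eps-1}.
\]
Note that $G(\rho)=2R$ and $Le^{-T}=\delta$. Constants will not depend on $R$. On $\{r\geq R/2\}$, define
\[
\omega=\theta-\int_r^\infty\frac{6R}{G\sqrt{G^2-36R^2}}\,ds .
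\]
The level curves of $\omega$ are geodesics with Clairaut constant $6R$. The difference $\omega-\theta$ is increasing in $r$, and is $O(R^{2-2\alpha})=o(1)$.

\begin{Lemma}\label{Lem:Curves}
There is a constant $k_0$ such that, for every large $R$, one can find at most $R$ compact convex sets $D_j$, with $\{r\leq\rho\}\subset D_j\subset\{r\leq4R\}$, and angles $\omega_j$ satisfying the following.
\begin{enumerate}
\item Every ball of radius $10T$ meets at most $k_0$ of the curves $\partial D_j$.
\item The signed angle $\psi$ from $\partial_r$ to any outward normal of $D_j$ satisfies $-R/G\leq\psi\leq\pi/2-2R/G$.
\item In the region $\{2R/3\leq r\leq5R/2,\ |\omega-\omega_j|\leq1/2\}$, the set $D_j$ coincides with $\{\omega\leq\omega_j\}$. Every arc of length $\ell$ contains some $\omega_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We take $\lceil R^{1-\eps}\rceil$ independent copies of the following random set. Let $\xi\in[\rho,2\rho]$, $\xi'\in[3R,4R]$ and $\vartheta\in[0,2\pi)$ be independent and uniform. Start with the geodesic tangent to $\{r=\xi\}$ at $(\xi,\vartheta)$, whose Clairaut constant is $G(\xi)\in[2R,6R]$. In the direction of decreasing $\theta$, follow it to $r=R/2$, and then follow a level curve of $\omega$ to $r=\xi'$. In the direction of increasing $\theta$, follow it until $dr/d\theta=R$ (which happens before $r=3\rho$), and then follow the spiral $dr/d\theta=R$ to $r=\xi'$. The geodesic arcs subtend an angle $O(\rho/R)$ and the spiral an angle at most $4$. So we can close the curve with an arc of $\{r=\xi'\}$, obtaining a graph over the whole $\theta$-circle. Let $D$ be the region it encloses.

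Each smooth arc satisfies the convexity condition $\ddot r\leq GG'+2G'\dot r^2/G$, where dots denote $\theta$-derivatives, and $\dot r$ jumps downward at each corner. Thus $D$ is convex. Where $\dot r<0$, Clairaut's relation gives $\psi>0$ and $\cos\psi\geq2R/G$. Elsewhere, $0\leq-\tan\psi\leq R/G$. This gives (2). The first statement of (3) is clear from the construction. The $\omega_j$ are independent and uniform, and $\ell R^{1-\eps}=R^\eps$, so the second statement holds with probability tending to $1$.

For (1), we claim that $\partial D$ meets a given ball of radius $11T$ with probability at most $CT/R$. We may assume that the ball meets $\{r\geq\rho\}$, so that on it $r$ varies by $O(T)$ and $\theta$ by $O(T/R)$. The circular arc meets the ball only if $\xi'$ lies in an interval of length $O(T)$. Given $\xi$ and $\xi'$, each of the two monotone arcs on which $|\dot r|\geq R$ meets the ball only if $\vartheta$ lies in an interval of length $O(T/R)$. There remains the geodesic arc around $(\xi,\vartheta)$ on which $|\dot r|\leq R$. It meets the ball only if $\vartheta$ lies in an interval of length $O(\rho/R)$. By scaling, the geodesic has the form $r=\xi H(\xi^{\alpha-1}(\theta-\vartheta))$, where $H\geq1$ is even and increasing for positive arguments. So $\partial r/\partial\xi\geq1$, and given $\vartheta$, the variable $\xi$ must lie in an interval of length $O(T)$. This case has probability $O(\rho/R)\cdot O(T/\rho)$, and the claim follows.

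The ball therefore meets more than $k_0$ curves with probability at most $(CTR^{-\eps})^{k_0+1}$. The disk $\{r\leq5R\}$ has a $1$-net with $O(R^3)$ points, so a union bound proves (1) with probability tending to $1$, provided $k_0\geq3/\eps$.
\end{proof}

Let $d_j=\dist(\cdot,D_j)-4T$, and define the strip $S_j=\{|d_j|<3T+1\}$. On $S_j$, the distance to $D_j$ is between $T-1$ and $7T+1$. Compare it from above with the distance to the nearest point of $D_j$, and from below with the distance to the supporting geodesic there. This shows that $d_j$ is $C^{1,1}$ near the closure of $S_j$, with $2\kappa(g_B-dd_j^2)\leq\Hess d_j\leq g_B$ almost everywhere. By mollifying, we get a function $h_j$, everywhere within $\delta$ of $d_j$ and smooth on $S_j$, such that on $S_j$
\begin{equation}\label{Eqn:hj}
|\nabla h_j-\nabla d_j|\leq\delta,\qquad2\kappa(g_B-dh_j^2)-\delta g_B\leq\Hess h_j\leq2g_B .
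\end{equation}
Along a normal geodesic of length at most $8T$, both $\psi$ and $R/G$ change by $O(T/r)$, which is $o(R/G)$. Also $\kappa=o(R/(rG))$. So part (2) of the lemma gives
\begin{equation}\label{Eqn:Acute}
\ip{\nabla h_i}{\nabla h_j}\geq\kappa\ \text{ on $S_i\cap S_j$},\qquad\ip{\nabla h_j}{\nabla\log f}\geq\kappa\ \text{ on $S_j$},
\end{equation}
and the same holds with $d_j$ in place of $h_j$.

We make this construction at scales $R_1<R_2<\cdots$, where $R_1$ is large and $R_{i+1}=R_i^2$. Strips of different scales are then far apart. From now on $j$ runs over the curves of all scales, and $T$, $L$ and $\delta$ always refer to the scale of the strip in question.

\subsection{A smooth model for branching}

Give $\bH^2$ the metric $dh^2+e^{2h}dz^2$, and let $\sZ=\{-L,\ldots,L\}$. The next lemma provides an almost convex function which vanishes on a comb, with one handle pointing toward $h=-\infty$ and $2L+1$ teeth pointing toward $h=+\infty$.

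\begin{Lemma}\label{Lem:Comb}
There is a continuous function $U\geq0$ on $\bH^2$, smooth on $\{U<1\}$, with the following properties.
\begin{enumerate}
\item $U$ vanishes on $\{z=0\}$, on $\{z\in\sZ,\ h\geq1-T\}$, and on $\{|z|\leq L,\ 1-T\leq h\leq0\}$.
\item $U=e^{2h}z^2$ for $h\leq-T$, and $U=e^{2h}\dist(z,\sZ)^2$ for $h\geq T$.
\item On $\{U<1\}$, we have $-C\delta\leq\Hess U\leq C$, $\partial_hU\geq-C\delta$, and $U-C\delta\leq|\nabla U|^2\leq C(U+\delta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lambda$ run over the functions
\[
e^h(\pm z-L)\qquad\text{and}\qquad e^h(z-k)(k+1-z)-e^{-h}\quad(k=-L,\ldots,L-1).
\]
These are the hyperbolic sines of the signed distances to the sides of an ideal polygon. They satisfy $\Hess\lambda=\lambda g_{\bH^2}$ and $|\nabla\lambda|^2=1+\lambda^2$. The half-planes $\{\lambda>0\}$ are disjoint, and $\partial_h\lambda>0$ on each. Let $q$ be smooth, with $q=0$ on $(-\infty,0]$, $0\leq q''\leq2$, and $q''=2$ on $[\delta,\infty)$. Then $U_0=\sum_\lambda q(\lambda)$ satisfies (1) and (3).

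On $\{|h|\geq T-1\}$, let $U_1$ be given by the formulas in (2). It also satisfies (1) and (3) there, since each $e^h(z-k)$ obeys the same identities as $\lambda$. On $\{T-1\leq|h|\leq T\}$, wherever one of $U_0,U_1$ is less than $1$, both are bounded and obey the estimates in (3), and $U_1-U_0$ is $O(\delta)$ together with its gradient. This follows from the formulas, because $Le^{-T}=\delta$. Put $U=(1-\chi)U_0+\chi U_1$, where $\chi(h)$ is a standard cutoff equal to $0$ for $|h|\leq T-1$ and to $1$ for $|h|\geq T$. All terms involving derivatives of $\chi$ are $O(\delta)$, and the lemma follows.
\end{proof}

\subsection{The manifold}

Each curve needs its own direction in which to branch. We first fit these directions into a space of bounded dimension.

Since $B$ has bounded geometry, we can cover it by unit balls $B_a$, colored with finitely many colors so that balls of the same color are disjoint, and choose functions $\phi_a$ supported in $B_a$, with uniformly bounded derivatives of each order and $\sum\phi_a^2=1$. Each ball meets at most $k_0$ strips. Let $\bR^k$ have an orthonormal basis consisting of $k_0$ vectors of each color. For each $a$, assign distinct basis vectors $e_{a,j}$, of the color of $B_a$, to the strips $S_j$ meeting $B_a$, and put $e_j=\sum_a\phi_ae_{a,j}$. The $e_j$ are pairwise orthogonal everywhere, boundedly many are non-zero at each point, and $|e_j|=1$ on $S_j$. The formula
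\[
\nabla=d+\sum_j\big(e_j\,de_j^{\top}-de_j\,e_j^{\top}\big)+\sum_{i\neq j}\ip{e_i}{de_j}e_ie_j^{\top}
\]
defines a metric connection on $B\times\bR^k$ for which $e_j$ is parallel on $S_j$. Its curvature is bounded, as is the derivative of its curvature.

Write the points of $B\times\bH^n\times\bR^k$ as $(x,y,Z)$, and let $z_j=\ip Z{e_j}$ over $S_j$. (The factor $\bH^n$ will absorb the noise for which we have no use.) Let $\tau(h)=T\tau_0(h/T)$, where $\tau_0$ is smooth, supported in $[-3,3]$, and equal to the identity on $[-2,2]$. Define
\[
g_0=g_B+f^2g_{\bH^n}+|\nabla Z|^2+\sum_j\big(e^{2\tau(h_j)}-1\big)dz_j^2 .
\]
Near the fiber over a point $x$, this reads
\begin{equation}\label{Eqn:Local}
g_0=g_B+f^2g_{\bH^n}+\sum_{j:\,x\in S_j}e^{2\tau(h_j)}dz_j^2+|\nabla Z^\perp|^2,
\end{equation}
where $Z^\perp$ is the component of $Z$ orthogonal to the $e_j$ in the sum. In particular, translation in $z_j$ is an isometry over $S_j$.

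Let $I(x)=\{j:|h_j(x)|\leq T\}$. Over $x$, let $\nu$ be the component of $Z$ orthogonal to all $e_j$ with $j\in I(x)$, let $|\nu|$ be its length in the fiber metric of $g_0$, and put
\begin{equation}\label{Eqn:V}
V=U_I+|\nu|^2,\qquad\text{where}\quad U_I=\sum_{j\in I(x)}U(h_j,z_j).
\end{equation}
Let $\mu$ be a large constant, to be fixed before $R_1$. We define $\Omega$ to be the set of points $(x,y,Z)$ with $V<1/\mu$, each equipped with a label $a_j\in\sZ$ for each of the finitely many $j$ with $h_j(x)>T$.

To define charts over a small neighborhood of $x_0\in B$, consider the $j$ with $h_j(x_0)=T$. At nearby points where $h_j>T$, replace the pair $(z_j,a_j)$ by the single coordinate $z_j+a_j$. By Lemma \ref{Lem:Comb}(2), $V$ is then given throughout the neighborhood by \eqref{Eqn:V} with the fixed index set $I(x_0)$, and this part of $\Omega$ is identified with finitely many copies of the open set $\{V<1/\mu\}$. The transition maps are locally translations in the $z_j$. Thus $\Omega$ is a manifold on which $g_0$ and $V$ are smooth.

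Conformal changes by convex functions preserve non-positive curvature (see \cite{LytchakStadler} for a general form of this principle). Here we use one both to complete $\Omega$ and to correct its curvature.

\begin{Lemma}\label{Lem:Curv}
Let $c<c''<c'$. If $\mu$ and then $R_1$ are large, the metric $g=(1-\mu V)^{-2}g_0$ on $\Omega$ is complete, and its sectional curvatures are bounded and at most $-c''/(r_1^2+r^2)$.
\end{Lemma}

\begin{proof}
Work at a point over $x$, with $I=I(x)$. Constants in this proof do not depend on $\mu$, and all terms containing $\delta$ are absent if $I$ is empty.

Let $P$ be the (local) warped product with metric $g_B+f^2g_{\bH^n}+\sum_{j\in I}e^{2h_j}dz_j^2$. Its curvature operator is block diagonal \cite{BishopONeill}. The blocks are given by $K_B$ and by the negatives of
\[
\frac{\Hess f}{f},\quad\frac{1+|\nabla f|^2}{f^2},\quad\Hess h_j+dh_j^2,\quad\ip{\nabla h_j}{\nabla\log f},\quad\ip{\nabla h_i}{\nabla h_j}.
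\]
By \eqref{Eqn:Base}, \eqref{Eqn:hj} and \eqref{Eqn:Acute}, we have $-C\leq K_P\leq-\kappa$. The Hessian of $U(h_j,z_j)$ on $P$ is the pullback of $\Hess_{\bH^2}U$ plus
\[
\partial_hU\cdot\big(\Hess_Ph_j-e^{2h_j}dz_j^2\big).
\]
The form in parentheses lies between $-C\delta$ and $C$, again by \eqref{Eqn:hj} and \eqref{Eqn:Acute}. The cross terms in $|\nabla U_I|^2$ are $\partial_hU(h_i,z_i)\,\partial_hU(h_j,z_j)\ip{\nabla h_i}{\nabla h_j}\geq-C\delta$. So Lemma \ref{Lem:Comb} gives
\begin{equation}\label{Eqn:UI}
-C\delta\leq\Hess_PU_I\leq C,\qquad U_I-C\delta\leq|\nabla U_I|^2\leq C(U_I+\delta).
\end{equation}

Next we pass to $g_0$. Forgetting $\nu$ is a Riemannian submersion onto $P$. By \eqref{Eqn:Local}, $g_0$ is a multiply warped product over a vector bundle with a connection metric. In an adapted orthonormal frame, its curvature tensor and the Hessian of the submersion therefore have components which are polynomials in $Z^\perp$, independent of the $z_j$ \cite{BishopONeill,ONeill}. The coefficients are bounded, since they involve only $K_B$, $f^{-2}$, the curvature of $\nabla$ and its derivative, and the first two derivatives of $\log f$ and of the $\tau(h_j)$. Moreover, $\nu\mapsto-\nu$ is an isometry with fixed set $P$. So the curvature components with exactly one vertical index are $O(|\nu|)$, and those with none agree with those of $P$ up to $O(|\nu|^2)$. Likewise, the mixed components of the Hessian of the submersion are $O(|\nu|)$, while its horizontal components vanish.

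Let $\Sigma$ be a $2$-plane, and let $s^2$ be the sum of the squared lengths of the vertical parts of an orthonormal basis of $\Sigma$. The previous paragraph shows that, for the metric $g_0$,
\begin{align*}
K_{g_0}(\Sigma)&\leq-\kappa+C(s^2+|\nu|^2),\\
\tr_\Sigma\Hess U_I&\geq-C\delta-C|\nabla U_I|(s^2+|\nu|^2).
\end{align*}
Now $|\nu|^2=|Z^\perp|^2+\sum\nu_j^2$, where $\nu_j=e^{\tau(h_j)}z_j$ and the sum is over the $j\notin I$ with $x\in S_j$. We have $\Hess|Z^\perp|^2=2|\nabla Z^\perp|^2$, $d\nu_j=e^{\tau(h_j)}dz_j+O(|\nu_j|)$, and $\Hess\nu_j=z_j\Hess e^{\tau(h_j)}=O(|\nu_j|)$. Hence $\tr_\Sigma\Hess|\nu|^2\geq s^2-C|\nu|^2$. Also, the gradient of $|\nu|^2$ has vertical part of length $2|\nu|$ and horizontal part $O(|\nu|^2)$. By \eqref{Eqn:UI}, both $|\nu|$ and $|\nabla U_I|$ are small when $\mu$ and $R_1$ are large. Altogether,
\[
\tr_\Sigma\Hess V\geq\tfrac12s^2-CV-C\delta,\qquad|\nabla V|^2\geq\tfrac12V-C\delta,
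\]
and $K_{g_0}$, $\nabla V$ and $\Hess V$ are bounded. The formula for a conformal change gives
\begin{align*}
K_g(\Sigma)&=(1-\mu V)^2K_{g_0}(\Sigma)-\mu(1-\mu V)\tr_\Sigma\Hess V-\mu^2|\nabla V|^2\\
&\leq-\kappa+(1-\mu V)\Big(C-\frac\mu2\Big)s^2+\Big(C\mu-\frac{\mu^2}2\Big)V+C\mu^2\delta .
\end{align*}
The first line shows that $K_g$ is bounded. Fix $\mu$ so large that the two middle terms in the second line are non-positive. Since $\delta=o(\kappa)$ on the strips, the upper bound follows for large $R_1$.

Finally, $|d\log(1-\mu V)|_g=\mu|\nabla V|_{g_0}$ is bounded, so $\mu V$ stays away from $1$ along a curve of finite $g$-length. As $g\geq g_0$, the projection of such a curve to $B$ converges, and then the curve itself converges in a chart over the limit point. Thus $g$ is complete.
\end{proof}

Fix $y_0\in\bH^n$, and let $o$ be the pole of $B$. We let $M$ be the universal cover of the component of $(\Omega,g)$ containing $(o,y_0,0)$, and $p$ a lift of this point. The projection $\pi:M\to B$ is $1$-Lipschitz, so $r\circ\pi\leq\dist(p,\cdot)$. By Lemma \ref{Lem:Curv}, $M$ is a Cartan-Hadamard manifold with the curvature bounds required in Theorem \ref{THM:Sharp}.

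\subsection{The martingale}

We construct the martingale on $\Omega$ and then lift it. It will stay in $\{V=0\}$. There $dV=0$, so $g$ and $g_0$ agree to first order and we may compute with $g_0$. Its position is described by $x_t$, $y_t$ and one number $z_j$ for each curve, where $z_j$ now stands for the label if $h_j>T$ and is $0$ if $h_j<-T$. We start at $r=R_1$, with $y=y_0$ and all $z_j=0$.

Let $E_1,\ldots,E_n$ be a smooth orthonormal frame for the $\bH^n$-directions. We take
\[
v_1=u\,e+\sqrt{1-u^2}\,E_1,\qquad v_i=E_i\quad(2\leq i\leq n),
\]
where $u=u_t\in[0,1]$. The unit vector $e$ is chosen in one of two ways, giving two kinds of \emph{move}. The equations for them follow from \eqref{Eqn:Local}.
\begin{itemize}
\item In a \emph{step}, $e=\partial_\theta/G$. All $z_j$ are constant, and
\[
d\theta=\frac uG\,dW^1,\qquad dr=\frac12\Big(u^2\frac{G'}G+(n-u^2)\frac{f'}f\Big)dt .
\]
The step ends when $\theta$ has changed by $\pm R^{-\alpha}$.
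\item In a \emph{push at $j$}, $e=e^{-h_j}\partial_{z_j}$. The other $z_i$ are constant, and
\[
dz_j=ue^{-h_j}dW^1,\qquad dx=\tfrac12\big(u^2\nabla h_j+(n-u^2)\nabla\log f\big)dt .
\]
The push ends when $z_j$ has changed by $\pm1$.
\end{itemize}
In both cases $dr\geq dt/(Cr)$, and $y_t$ is a martingale on $\bH^n$ whose quadratic variation grows at rate at most $n/f^2$.

Moves at scale $R$ will only take place while $R\leq r\leq2R$, and a push at $j$ only while $1-T\leq h_j\leq0$. Let $\Xi\in[-1,1]$ be the change in $R^\alpha\theta$, or in $z_j$, since the time $t_0$ at which the move began. We set $u^2=\min(t-t_0,1-\Xi^2)$. Then $u$ vanishes at both ends of each move, so the frame $(v_i)$ is continuous. After one unit of time, the bounded process $(1+\Xi)\log(1+\Xi)+(1-\Xi)\log(1-\Xi)$ has drift at least $1/9$. So the conditional expected duration of every move is at most $C$.

For each scale $R$ there is one \emph{stage}, which begins when $r=R$. Let $\omega_*$ be the value of $\omega$ at that time, let $\sJ$ be the set of curves of this scale with $|\omega_j-\omega_*|\leq1/5$, and put $s_0=\eps\log R$. We make successive moves by the following rule:
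\[
\text{if $-s_0-4\leq d_j\leq-s_0$ for some $j\in\sJ$, push at the first such $j$; otherwise, step.}
\]
The stage is \emph{completed} when a move ends with $\omega\geq\omega_*+1/20$. We then put $u=0$, so that $x_t$ moves radially outward, until the next stage. The stage \emph{fails} if, before completion, $r$ reaches $2R$, or $L$ moves have been made, or $h_j$ reaches $0$ during a push at $j$. After a failure, we continue the martingale by transporting its frame in parallel, and we make no further claims about it.

\begin{Lemma}\label{Lem:Stage}
Until a failure occurs, the process stays in $\{V=0\}$. Given that the earlier stages were completed, the stage at scale $R$ is completed with probability at least $1-CR^{-\eps}$.
\end{Lemma}

\begin{proof}
All processes are stopped at completion or failure. The function $d_j$ is $1$-Lipschitz and non-decreasing in $r$, so a step lowers it by at most $3$. By \eqref{Eqn:Acute}, no push lowers $d_j$ while $x_t\in S_j$. The rule therefore guarantees that
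\begin{equation}\label{Eqn:Ratchet}
\text{if $j\in\sJ$ and $d_j\geq-s_0-4$ when a move begins, then this remains true.}
\end{equation}
In particular, $z_j\neq0$ only if $h_j\geq2-T$. Also $|z_j|\leq L$, and $z_j$ is an integer except during a push at $j$, when $h_j\leq0$. So $V=0$, by Lemma \ref{Lem:Comb}(1).

Let $\bar\omega$ be the running maximum of $\omega$. At a time when $\omega=\bar\omega$, Lemma \ref{Lem:Curves}(3) gives $j\in\sJ$ with $\omega_j\in[\omega-2\ell,\omega-\ell]$. Since $\ell R^\alpha/T\to\infty$, we have $d_j>4T$ at that time. By \eqref{Eqn:Ratchet}, $x_t$ never enters $D_j$ afterward. Hence $\omega\geq\bar\omega-2\ell$ throughout the stage. A single move changes $\omega$ by $o(1)$, so $-o(1)\leq\omega-\omega_*\leq1/20+o(1)$, and we do remain in the region where Lemma \ref{Lem:Curves}(3) describes every $D_j$ with $j\in\sJ$.

Write the change in $\theta$ during the stage as $N_t+A_t$, where $N$ is the martingale produced by the steps and $A$ is the drift produced by the pushes. During a push at $j$, Clairaut's relation gives
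\[
\ip{\nabla h_j}{\nabla\theta}=\frac{1+o(1)}{G},\qquad\ip{\nabla h_j}{\nabla r}=(1+o(1))\frac{6R}{G}.
\]
So $A$ is non-decreasing, and so is $\omega-N$. Moreover,
\begin{equation}\label{Eqn:Push}
u^2dt\leq CR^\alpha dA\ \text{ during pushes},\qquad dr\leq7R\,dA+\frac CR\,dt\ \text{ throughout}.
\end{equation}
The process $\Gamma=\omega-\bar\omega+2\ell$ starts at $2\ell$, stays in $[0,2\ell]$, and satisfies
\[
d(\Gamma^2)=2\Gamma\,d\omega-4\ell\,d\bar\omega+d\QV N.
\]
Taking expectations gives $\E\QV N\leq4\ell\,\E[\bar\omega-\omega_*]\leq\ell$. Since $N+A\leq1/20+o(1)$, it follows that $\E A\leq1$ and, by Doob's inequality, that $\Prob(A>1/15)\leq C\ell\leq CR^{-\eps}$.

A finished move has $\Xi^2=1$. So the expected number of finished steps is at most $R^{2\alpha}\E\QV N\leq R^{2\alpha-1+2\eps}=R^{2-\eps}$. By \eqref{Eqn:Push}, the expected number of finished pushes is at most
\[
\E\sum_j\QV{z_j}\leq Ce^{2s_0}R^\alpha\,\E A\leq CR^{\alpha+2\eps}\leq CR^{2-\eps}.
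\]
Thus the probability of making $L=R^2$ moves is $O(R^{-\eps})$, and the expected duration of the stage is $O(R^{2-\eps})$. By \eqref{Eqn:Push} again, $r$ can reach $2R$ only if $A>1/15$ or the duration exceeds $R^2/C$, which has probability $O(R^{-\eps})$.

Finally, consider a push at $j$. There $dh_j\leq u^2dt+C\,dt/R$, and the contribution of the second term is bounded by a constant unless the push lasts longer than $R$. The bound on the expected duration of a move applies from any intermediate time, so a push lasts that long with probability at most $Ce^{-R/C}$. Otherwise, if $h_j$ climbs to $0$, then $\int u^2dt\geq1$ while $h_j\leq-s_0+C$. In that case $z_j$ accumulates quadratic variation at least $R^{2\eps}/C$ without leaving an interval of length $2$, which has probability at most $C\exp(-R^{2\eps}/C)$. There are at most $R^2$ pushes, so this kind of failure is negligible.
\end{proof}

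\begin{proof}[Proof of Theorem \ref{THM:Sharp}]
Let $\eta=10^{-6}$. Until a failure occurs, the quadratic variation of $y_t$ is at most $C\int_{R_1}^\infty r^{1-2\alpha}dr$. By this and Lemma \ref{Lem:Stage}, if $R_1$ is large then, with probability at least $1/2$, all stages are completed and $\dist(y_0,y_t)\leq\eta/2$ for all $t$. On this event, $\theta(x_t)$ changes by $1/20+o(1)$ during every stage. It remains to compare $\theta(x_t)$ with the polar angle in $M$.

Join $(o,y_0,0)$ to $X_t$ in $\Omega$ as follows. First move along a geodesic of $\bH^n$ to $y_t$. Then move along the ray from $o$ to $x_t$, giving the $j$th coordinate the value $\chi(h_j)z_j(t)$, where $\chi$ increases from $0$ to $1$ on $[1-T,2-T]$. Each $h_j$ increases along the ray within $S_j$, so this path lies in $\{V=0\}$ by Lemma \ref{Lem:Comb}(1). Each curve adds at most $Le^{2-T}=e^2\delta$ to its length. The total length is therefore at most
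\[
\frac\eta2+r(x_t)+\sum_ie^2R_i^{-2}\leq r(x_t)+\eta .
\]
These paths depend continuously on $t$. So the endpoints of their lifts starting at $p$ form a lift of the martingale, which we again call $X_t$, and $\dist(p,X_t)\leq r(x_t)+\eta$.

Let $q_t$ be the point at distance $1$ from $p$ on the geodesic to $X_t$. Identify $B$ with $\bR^2$ by normal coordinates at $o$, in which Euclidean distances are no larger than Riemannian ones. Since $\pi$ is $1$-Lipschitz, $|\pi(q_t)|\leq1$ and $|x_t-\pi(q_t)|\leq|x_t|-1+\eta$. Hence $\ip{\pi(q_t)}{x_t/|x_t|}\geq1-\eta$, and
\[
\Big|\pi(q_t)-\frac{x_t}{|x_t|}\Big|\leq\sqrt{2\eta}.
\]
As $x_t/|x_t|$ moves by more than $1/25$ in every stage, $q_t$ does not converge. That is, the angular part of $X_t$ has no limit.
\end{proof}

\section{Consequences for minimal submanifolds}

We finish by deducing Corollaries \ref{Cor:Sym} and \ref{Cor:General}. Under the hypotheses of either one, $M$ has uniform angular convergence in rank $n$, by Theorem \ref{THM:Test} or Theorem \ref{THM:General}. Brownian motion on $N$ is a rank-$n$ martingale, so it has a limiting angle $\theta_\zeta\in\partial_\infty N$. For a continuous function $\phi$ on $\partial_\infty N$, let
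\[
u(x)=\E\big[\phi(\theta_\zeta)\,\big|\,X_0=x\big].
\]
This function is bounded, and it is harmonic on $N$ by the strong Markov property. If $r(x_i)\to\infty$ and $\theta(x_i)\to\xi$, uniform angular convergence gives $u(x_i)\to\phi(\xi)$. Since $N$ is proper, the maximum principle shows that $u$ is the only such extension. It is non-constant whenever $\phi$ is, which proves Corollary \ref{Cor:General}.

In the radially symmetric case, the law of $\theta_\zeta$ is not a point mass, so $\partial_\infty N$ has at least two points and we can choose $\phi$ to be non-constant. This proves Corollary \ref{Cor:Sym}, and in fact gives its conclusion whenever the integral in Theorem \ref{THM:Test} converges.

\end{document}
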